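# Entropic Density and the Sharp Threshold for Structure Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** From $n$ independent samples, we test whether $d$ variables are i.i.d. with a known law $Q$, or whether $s$ of them, in unknown positions, follow a joint law $\nu$. We find the sample complexity, with its exact constant, for arbitrary $\nu$. On a fixed finite alphabet and for $s=d^{o(1)}$, the minimax risk drops from one to zero at $n=\log d/\kappa(\nu)$, where $\kappa(\nu)$ is the largest relative entropy per coordinate among the marginals of $\nu$. The formula gives the right order for $s\le d^{1/2-c}$, and it extends to Gaussian laws and to convex classes of alternatives. As a consequence we obtain the sharp threshold for detecting any subgraph of subpolynomial size in a ferromagnetic Ising model, at every temperature. The lower bound comes from a second moment inequality that involves only one sequential likelihood ratio per coordinate.

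## 1 Introduction

Before estimating a graphical model, one may ask whether the data show any dependence at all. In structure detection, the null hypothesis says that $d$ variables are independent. The alternative says that a few of them, in unknown positions, interact in a prescribed way. Such problems have mostly been solved one model at a time, by computing the $\chi^2$-divergence of the model at hand.

Cao, Neykov and Liu (2022), cited below as CNL, considered zero-field ferromagnets that contain a copy of a graph $G_*$ with couplings at least $\theta$. They showed that the sample complexity has order $\log d/(\theta^2\mathcal R)$, where $\mathcal R$ is the arboricity of $G_*$. Their result needs $s\le d^{1/2-c}$, an interaction matrix of Frobenius norm at most $1/2$, and further smallness conditions on $\theta$. What replaces $\theta^2\mathcal R$ at lower temperatures? What replaces it when the couplings have both signs, when interactions have higher order, or when some variables are hidden? We show that one quantity answers all of these questions.

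**Planted patterns.** Let $Q$ be a law on a standard Borel space $\mathcal X$, and let $P_0=Q^{\otimes d}$. A *pattern* is a law $\nu$ on $\mathcal X^s$ with finite relative entropy with respect to $Q^{\otimes s}$. A *placement* of $\nu$ is a law on $\mathcal X^d$ under which some ordered $s$-tuple of coordinates has law $\nu$, while the remaining coordinates are independent of it and i.i.d. with law $Q$. The chosen coordinates form the *active set*. We write $\mathcal P(\nu)$ for the family of all placements.

Let $\nu_V$ be the marginal of $\nu$ on $V\subseteq[s]$. We define the *entropic density* of $\nu$ by
$$
\kappa(\nu)=\max_{\emptyset\ne V\subseteq[s]}\frac{D(V)}{|V|},\qquad D(V)=\mathrm{KL}\big(\nu_V\,\|\,Q^{\otimes V}\big).\tag{1.1}
$$
For $\pm1$ variables and uniform $Q$, $D(V)$ is $|V|\log2$ minus the entropy of the variables in $V$.

**Structure detection problems.** Given i.i.d. samples $X_1,\dots,X_n$ and a family $\mathcal P$ of alternatives, the minimax risk is
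$$
\gamma(\mathcal P)=\inf_\psi\Big[P_0^{\otimes n}(\psi=1)+\sup_{P\in\mathcal P}P^{\otimes n}(\psi=0)\Big].
$$
Limits are taken as $d\to\infty$, and all parameters may depend on $d$. We say that $\mathcal P$ has *sharp threshold* $n^*$ if, for each fixed $\varepsilon\in(0,1)$, the risk tends to $1$ when $n\le(1-\varepsilon)n^*$ and to $0$ when $n\ge(1+\varepsilon)n^*$.

### 1.1 Main Contributions

Our first and main contribution is the formula
$$
n^*=\frac{\log d}{\kappa(\nu)}.\tag{1.2}
$$
For a fixed law $Q$ on a finite alphabet, it is the sharp threshold of **every** pattern with $s=d^{o(1)}$ (Theorem 3.3). We assume no symmetry, sign condition, Markov property or correlation decay. The formula also holds for Gaussian patterns. On finite alphabets it remains correct up to constants for $s\le d^{1/2-c}$. Neither range of $s$ can be extended to a larger power of $d$.

Second, we prove a lower bound for general families of dependent alternatives (Theorems 2.1 and 2.4). It compares them with alternatives whose coordinates are independent, and it requires no expansion or partition function estimate.

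Third, we treat composite alternatives. A convex class of patterns on a finite alphabet is exactly as hard to detect as its member of least entropic density. For ferromagnets, adding edges or raising couplings never raises the threshold. This solves the subgraph detection problem of CNL at all temperatures in the sparse regime (Theorem 4.1). At high temperature the critical coupling is $\sqrt{2\log d/(nm)}$, where $m$ is the maximum subgraph density of $G_*$. Outside that regime arboricity can be misleading, even under the Frobenius condition.

### 1.2 Related Work

For independent coordinates, sparse detection was studied by Ingster (1997), Donoho and Jin (2004) and Addario-Berry et al. (2010). Elimelech and Huleihel (2025) show that maximum subgraph density governs the scan regime for arbitrary planted graphs with independent edges; see also Choi, Patil and Rinaldo (2026). Dependent alternatives have been treated for Gaussian correlations (Arias-Castro, Bubeck and Lugosi, 2012), sparse principal components (Berthet and Rigollet, 2013), high-temperature ferromagnets (CNL) and Curie–Weiss cliques (He, Liu and Fan, 2023).

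Truncated second moments give exact constants in several specific models (Butucea and Ingster, 2013; Banks et al., 2018; Perry, Wein and Bandeira, 2020; Reeves, Xu and Zadik, 2019). We follow this strategy, with a truncation that does not depend on the model.

Mutual information formulas for support *recovery* in general regression models are due to Atia and Saligrama (2012) and Scarlett and Cevher (2017). The constraints $nD(V)\le|V|\log d$ behind (1.2) are those of the multivariate covering lemma (see Noorzad, Effros and Langberg, 2015). For one fixed pattern, the classical typicality argument can be adapted to prove (1.2). That argument needs concentration for each of the $2^s$ marginals, which a general growing pattern does not provide. Removing this requirement is the main point of the present paper.

Several ingredients are borrowed. Averaging the chain rule over orderings is time sharing between vertices of a polymatroid (Edmonds, 1970). It plays the role that balanced orientations play in Ding and Du (2023). The treatment of convex classes uses the projection argument of Csiszár (1975). Lemma 7.1 uses the duplicated variables of Ginibre (1970), and may be known. Witnessing sets are modeled on those of CNL.

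### 1.3 Notation

For a law $P$ with active set $S$ and for $V\subseteq S$, let $L_V$ be the density of $P_V$ with respect to $Q^{\otimes V}$. We define $D(V)$ and $\kappa(P)$ as in (1.1). For $i\in S$ and $A\subseteq S\setminus\{i\}$, put
$$
r_{i|A}=L_{A\cup\{i\}}/L_A,\qquad \iota_{i|A}=\log r_{i|A},
$$
with $r_{i|A}=1$ where $L_A=0$. Thus $r_{i|A}$ is the conditional density of coordinate $i$ given the coordinates in $A$, and
$$
\mathbb E_P\,\iota_{i|A}=D(A\cup\{i\})-D(A)\ge0.\tag{1.3}
$$
When $\mathcal X$ is finite we write $q=1/\min_xQ(x)<\infty$. Expectation under the null is $\mathbb E_0$, and $u_+=\max(u,0)$.

### 1.4 Organization of the Paper

Section 2 states the lower bounds. Section 3 states the upper bounds and the sharp threshold, and Section 4 treats ferromagnets. Sections 5, 6 and 7 contain the corresponding proofs. Section 8 discusses what remains open, and the appendix verifies a moment condition.

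## 2 Lower Bounds

Let $\mathcal P^*$ be a finite family of placements, possibly of different patterns, with active sets $S(P)$. Let $\pi$ be a prior on $\mathcal P^*$.

For each $P$, choose $n$ orderings of $S(P)$, one for each sample. Let $A_\ell(i)$ be the set of predecessors of $i$ in the $\ell$-th ordering. Define
$$
\Lambda_i=\prod_{\ell=1}^n r_{i|A_\ell(i)}(X_\ell),\qquad \Lambda_W=\prod_{i\in W}\Lambda_i,\qquad Z_P=\sum_{P'}\pi(P')\,\Lambda_{S(P)\cap S(P')}.
$$
All factors $\Lambda_i$ in $Z_P$ are computed from $P$. The second alternative $P'$ enters only through its active set.

**Theorem 2.1.** *For any choice of orderings and any $\delta>0$, let $\eta=\sum_P\pi(P)\,P^{\otimes n}(Z_P>1+\delta)$. Then*
$$
\gamma(\mathcal P^*)\ge1-\frac\eta2-\frac12\sqrt{\delta+2\eta}.
$$

To control $Z_P$ we need a condition on one coordinate at a time.

**Definition 2.2.** Let $B\ge1$. A pattern or placement is *$B$-regular* if every $\iota=\iota_{i|A}$ satisfies
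$$
\mathbb E_P\big[\iota^2e^{\iota_+/B}\big]\le B\,\mathbb E_P\,\iota .
$$

**Lemma 2.3.**

*(a) On a finite alphabet every pattern is $B$-regular with $B=4+2\log q$.*

*(b) Let $Q=N(0,1)$ and $\nu=N(0,\Sigma)$, with $\Sigma_{ii}\le K$ and $(\Sigma^{-1})_{ii}\le K$ for all $i$. Then $\nu$ is $B$-regular with $B$ depending only on $K$.*

Part (b) does not bound the largest eigenvalue of $\Sigma$.

**Theorem 2.4.** *Suppose that $|S(P)|\le s$ and $\kappa(P)\le\kappa$ for all $P\in\mathcal P^*$. Suppose also that there are numbers $p_i\ge0$ with*
$$
\pi\{P':W\subseteq S(P')\}\le\prod_{i\in W}p_i\tag{2.1}
$$
*for every subset $W$ of an active set. Let $N=\max_P\sum_{i\in S(P)}p_i$, and assume $N\to0$. Then $\gamma(\mathcal P^*)\to1$ in each of the following cases.*

*(a) All members are $B$-regular, $B\log(2s)=o(\log(1/N))$, and $n\kappa\le(1-\varepsilon)\log(1/N)$ for a fixed $\varepsilon\in(0,1)$.*

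*(b) The alphabet is finite and $Ne^{qn\kappa}\to0$.*

*Proof sketch.* The full proofs are in Section 5.

**Step 1. Reducing to one factor per coordinate.** After deleting the factors indexed by $W$ from the chain rule, what remains is still a probability density in the other coordinates. Cauchy–Schwarz then bounds the contribution of an overlap $W$ to the second moment by $\Lambda_W$. This gives Theorem 2.1.

**Step 2. Balancing.** There is a random ordering under which every coordinate receives expected information at most $\kappa$.

**Step 3. Concentration.** If the samples are ordered independently, $\log\Lambda_i$ is a sum of $n$ i.i.d. terms with mean at most $\kappa$. Only these $s$ sums need to be controlled.

**Remark 2.5.** Condition (2.1) follows from the incoherence condition of CNL, and $N$ is then their mean overlap. For a uniformly random placement it holds with $p_i=s/d$, so that $N=s^2/d$.

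## 3 Upper Bounds

**Definition 3.1.** A *witness* is a pair $(V,\rho)$, where $\emptyset\ne V\subseteq[d]$ and $\rho$ is a probability density with respect to $Q^{\otimes V}$. Its size is $|V|$. A set $\mathcal H$ of witnesses is a *witnessing set of $\mathcal P$ at level $\kappa$* if every $P\in\mathcal P$ has some $(V,\rho)\in\mathcal H$ with
$$
\mathbb E_P\log\rho\ge\kappa|V|.
$$

The law $P$ may be far from $\rho$, so this assumption gives no control on the variance of $\log\rho$. We therefore shrink each conditional factor toward the null. Write $\rho=\prod_{i\in V}\rho_i$ as a product of conditional densities, in increasing order of $i$. For $\varepsilon\in(0,1)$ put $\tau=\varepsilon/4$ and
$$
F_{V,\rho}=\sum_{i\in V}\log\big((1-\tau)\rho_i+\tau\big).
$$
Given $M>0$, the scan test is
$$
\psi=\mathbf 1\Big\{\sum_{\ell=1}^nF_{V,\rho}(X_\ell)\ge(1+\varepsilon/4)M|V|\ \text{ for some }(V,\rho)\in\mathcal H\Big\}.\tag{3.1}
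$$

**Theorem 3.2.** *Let $\mathcal X$ be finite, and let $\mathcal P$ be any family of laws on $\mathcal X^d$. Suppose that $\mathcal H$ is a witnessing set at level $\kappa>0$, with at most $e^{Mv}$ witnesses of size $v$ for every $v$. If $n\kappa\ge(1+\varepsilon)M$, then $\psi$ has risk at most $C_\varepsilon(1+\log q)/M$.*

We can now state the main result. For a class $\mathcal C$ of patterns, let $\overline{\mathcal P}(\mathcal C)$ consist of all laws on $\mathcal X^d$ whose marginal on some ordered $s$-tuple lies in $\mathcal C$. The other coordinates are unrestricted.

**Theorem 3.3 (Sharp threshold).**

*(a) Let $\nu$ be $B$-regular, with $\kappa=\kappa(\nu)>0$ and $B\log(2s)=o(\log d)$. Then $\mathcal P(\nu)$ has sharp threshold $\log d/\kappa$.*

*(b) Let $\mathcal X$ be finite, with $(1+\log q)\log(2s)=o(\log d)$. Let $\mathcal C$ be a nonempty closed convex class of patterns with $\kappa=\min_{\nu\in\mathcal C}\kappa(\nu)>0$. Then $\overline{\mathcal P}(\mathcal C)$ has sharp threshold $\log d/\kappa$.*

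*(c) Let $Q$ be a fixed law on a finite alphabet, and assume only that $s\le d^{1/2-c}$ for a fixed $c>0$. In both problems above, the risk tends to $1$ if $n\kappa\le(c/q)\log d$, and to $0$ if $n\kappa\ge2\log d$.*

**Remark 3.4 (The ranges of $s$ are optimal).** Take $Q=N(0,1)$, $s=d^\alpha$, and $\nu=N(\mu\mathbf 1,I)$ with $\mu\to0$, so that $\kappa=\mu^2/2$. For $0<\alpha\le1/4$ the threshold is $(1-\sqrt\alpha)^2\log d/\kappa$ (Ingster, 1997; Donoho and Jin, 2004). For $\alpha>1/2$ the sum of all observations detects the pattern as soon as $n\kappa s^2/d\to\infty$. Shifting only one of the $s$ coordinates gives the same $\kappa$ and threshold $\log d/\kappa$. So for $\alpha>0$ the parameters $\kappa,s,d$ do not determine the constant, and for $\alpha>1/2$ they do not determine the order.

**Remark 3.5 (Symmetric patterns).** The increment (1.3) equals $D(\{i\})$ plus the mutual information between $i$ and $A$. It increases with $A$, so $D$ is supermodular. Hence the union of two maximizers in (1.1) is a maximizer. If $\nu$ is invariant under a transitive permutation group, it follows that $\kappa(\nu)=D([s])/s$.

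### 3.1 Examples

**Example 3.6 (Sparse PCA).** Let $\nu=N(0,I+\sigma\mathbf 1\mathbf 1^{\mathsf T})$, with $0<\sigma=O(1)$ and $s=d^{o(1)}$. By Lemma 2.3(b) and Remark 3.5, the sharp threshold is
$$
n^*=\frac{2s\log d}{s\sigma-\log(1+s\sigma)}.
$$
This covers both weak spikes ($s\sigma\to0$) and strong spikes ($s\sigma\to\infty$).

**Example 3.7 (Juntas).** Suppose that each sample also has a response $Y$, with the same marginal law under all hypotheses and independent of $X$ under the null. The proofs apply unchanged if $Y$ is placed first in every ordering and included in every marginal and every conditioning. In particular, let $X$ be uniform on $\{\pm1\}^d$, and let $Y$ depend on $s=d^{o(1)}$ unknown coordinates through an arbitrary known channel. The sharp threshold for detecting this dependence is
$$
n^*=\log d\cdot\min_{V\ne\emptyset}\frac{|V|}{I(Y;X_V)}.
$$

## 4 Ferromagnets at All Temperatures

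Let $Q$ be uniform on $\{\pm1\}$, and let
$$
P_\Theta(x)\propto\exp\Big(\sum_{i<j}\theta_{ij}x_ix_j\Big),\qquad\theta_{ij}\ge0.
$$
This normalization, with one term per edge, is the one used in the proofs of CNL.

Let $G_*$ be a graph with $s$ vertices and at least one edge. Let $\kappa(G_*,\theta)$ be the entropic density of the Ising model on $G_*$ with all couplings equal to $\theta>0$. Let $\mathcal S(G_*,\theta)$ be the family of all ferromagnets on $[d]$ whose couplings are at least $\theta$ on the edges of some copy of $G_*$. We impose no upper bound on $\Theta$.

**Theorem 4.1.** *Write $\kappa=\kappa(G_*,\theta)$. If $s=d^{o(1)}$, then $\mathcal S(G_*,\theta)$ has sharp threshold $\log d/\kappa$. If $s=o(\sqrt d)$, then for fixed $\varepsilon\in(0,1)$ the risk tends to $1$ when $n\kappa\le\frac{1-\varepsilon}2\log(d/s^2)$, and to $0$ when $n\kappa\ge(1+\varepsilon)\log d$.*

The lower bounds use only exact copies of $G_*$. They therefore also apply to the smaller class of CNL whenever these copies satisfy its Frobenius condition.

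Let $\Delta$ be the maximum degree of $G_*$. Let $m=\max_Ve(V)/|V|$, where $e(V)$ counts the edges inside $V$. Then $m\le\mathcal R\le4m$.

**Proposition 4.2.** *If $\theta\Delta\le1/2$, then $\kappa(G_*,\theta)=\frac12\theta^2m\,(1+O(\theta\Delta))$, with an absolute implied constant.*

Thus, if $s=d^{o(1)}$ and $\Delta^2\log d=o(nm)$, the risk passes from $1$ to $0$ at
$$
\theta=(1+o(1))\sqrt{\frac{2\log d}{nm}}.
$$

### 4.1 Examples

Throughout, $s=d^{o(1)}$. Let $k(\theta)=\theta\tanh\theta-\log\cosh\theta$ be the mutual information across an isolated edge.

**Example 4.3 (Trees, including stars and single edges).** For every tree and every $\theta$,
$$
n^*=\frac{s}{s-1}\cdot\frac{\log d}{k(\theta)}.
$$

*Proof.* Root the tree and list $V$ by nondecreasing depth. The first vertex contributes $0$ to the chain rule. A later vertex is conditionally independent of its predecessors given its parent, so it contributes at most $k(\theta)$. Hence $D(V)\le(|V|-1)k(\theta)$, with equality for $V=[s]$. ∎

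**Example 4.4 (Cliques).** Let $\theta=\beta/s$, with $\beta>0$ fixed and $s\to\infty$. By Remark 3.5, $n^*=s\log d/D([s])$. With $H=\beta(\sum_ix_i)^2/(2s)$ we have $D([s])=\mathbb EH-\log\mathbb E_0e^H$. The classical Curie–Weiss asymptotics (Ellis and Newman, 1978) give
$$
D([s])\sim\begin{cases}\dfrac{\beta}{2(1-\beta)}+\dfrac12\log(1-\beta),&\beta<1,\\[2mm] \sqrt{3s}\;\Gamma(3/4)/\Gamma(1/4),&\beta=1,\\[1mm] s\,k(\beta m_\beta),&\beta>1,\end{cases}
$$
where $m_\beta>0$ solves $m_\beta=\tanh(\beta m_\beta)$. The three thresholds have orders $s\log d$, $\sqrt s\log d$ and $\log d$.

**Example 4.5 (Failure of arboricity).** Let $G_*=K_{2,r}$ and $\theta=1/(4\sqrt r)$, with $r\to\infty$. Then $\|\Theta\|_F=1/2$ and $\mathcal R=2$, so the arboricity formula suggests $n^*\asymp r\log d$. However, summing out the $r$ leaves couples the two hubs with strength $J=r\,\mathrm{artanh}(\tanh^2\theta)\to1/16$. Therefore $k(J)/2\le\kappa\le\log2$ and $n^*\asymp\log d$. The best witness need not be a dense subgraph: here two nonadjacent vertices already achieve the optimal order. This does not contradict CNL, whose lower bound requires $\theta=O(1/r)$ for this graph.

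## 5 Proofs of Theorems 2.1 and 2.4

### 5.1 Proof of Theorem 2.1

Fix $P$ and write $S=S(P)$. By the chain rule, $\Lambda_S$ is the likelihood ratio of $P^{\otimes n}$ with respect to $P_0^{\otimes n}$. Put
$$
E_P=\{Z_P\le1+\delta\},\qquad\widetilde L_P=\Lambda_S\mathbf 1_{E_P}.
$$
For $W\subseteq S$, let $\mathbf X_W$ denote the coordinates in $W$ of all $n$ samples. Note that $\widetilde L_P$ is a function of $\mathbf X_S$.

**Lemma 5.1.** *For every $W\subseteq S$,*
$$
\mathbb E_0\Big[\big(\mathbb E_0[\widetilde L_P\mid\mathbf X_W]\big)^2\Big]\le\mathbb E_P\big[\Lambda_W\mathbf 1_{E_P}\big].
$$

*Proof.* We first show that
$$
\mathbb E_0[\Lambda_{S\setminus W}\mid\mathbf X_W]=1.\tag{5.1}
$$
The product splits over samples, so consider sample $\ell$. Let $i$ be the last element of $S\setminus W$ in the $\ell$-th ordering. The variable $X_{\ell,i}$ occurs only in the factor of $i$ and in factors of later coordinates. All later coordinates lie in $W$, so their factors are absent from $\Lambda_{S\setminus W}$. Integrating $X_{\ell,i}$ against $Q$ therefore replaces the factor of $i$ by $1$. Repeating this step proves (5.1).

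Now $\widetilde L_P=\Lambda_{S\setminus W}\Lambda_W\mathbf 1_{E_P}$. By (5.1) and Cauchy–Schwarz with weight $\Lambda_{S\setminus W}$,
$$
\big(\mathbb E_0[\widetilde L_P\mid\mathbf X_W]\big)^2\le\mathbb E_0\big[\Lambda_{S\setminus W}\Lambda_W^2\mathbf 1_{E_P}\mid\mathbf X_W\big].
$$
The expectation of the right side is $\mathbb E_0[\Lambda_S\Lambda_W\mathbf 1_{E_P}]=\mathbb E_P[\Lambda_W\mathbf 1_{E_P}]$. ∎

Take two alternatives $P,P'$, and let $W=S(P)\cap S(P')$. Under the null, $\widetilde L_P$ and $\widetilde L_{P'}$ are conditionally independent given $\mathbf X_W$. Lemma 5.1 and $ab\le(a^2+b^2)/2$ give
$$
\mathbb E_0[\widetilde L_P\widetilde L_{P'}]\le\tfrac12\mathbb E_P[\Lambda_W\mathbf 1_{E_P}]+\tfrac12\mathbb E_{P'}[\Lambda'_W\mathbf 1_{E_{P'}}],
$$
where $\Lambda'$ is computed from $P'$. Let $\widetilde L=\sum_P\pi(P)\widetilde L_P$. Averaging over $P$ and $P'$ yields
$$
\mathbb E_0\widetilde L^2\le\sum_P\pi(P)\,\mathbb E_P[Z_P\mathbf 1_{E_P}]\le1+\delta.
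$$
Since $\mathbb E_0\widetilde L=1-\eta$, we obtain $\mathbb E_0(\widetilde L-1)^2\le\delta+2\eta$.

Let $L\ge\widetilde L$ be the untruncated likelihood ratio of the mixture. The Bayes risk is $\mathbb E_0\min(1,L)$, so
$$
\gamma(\mathcal P^*)\ge\mathbb E_0\min(1,\widetilde L)=1-\frac\eta2-\frac12\mathbb E_0|\widetilde L-1|\ge1-\frac\eta2-\frac12\sqrt{\delta+2\eta}.\qquad\blacksquare
$$

### 5.2 Proof of Theorem 2.4

**Lemma 5.2.** *There is a random ordering of $S$, with predecessor sets $A(i)$, such that*
$$
\mathbb E\big[D(A(i)\cup\{i\})-D(A(i))\big]\le\kappa(P)\qquad\text{for all }i\in S.
$$

*Proof.* By the minimax theorem for finite games, it suffices to find, for each probability vector $a$ on $S$, one ordering for which the $a$-average of the increments is at most $\kappa(P)$. Order $S$ by decreasing weight, so that $a_1\ge\dots\ge a_{|S|}\ge a_{|S|+1}:=0$. Let $V_j$ consist of the first $j$ elements. Summation by parts gives
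$$
\sum_ja_j\big[D(V_j)-D(V_{j-1})\big]=\sum_j(a_j-a_{j+1})D(V_j)\le\kappa(P)\sum_j(a_j-a_{j+1})\,j=\kappa(P).\qquad\blacksquare
$$

Fix $P$, and let $T=\sum_{i\in S}p_i\Lambda_i$. By (2.1),
$$
Z_P\le\sum_{W\subseteq S}\prod_{i\in W}p_i\Lambda_i=\prod_{i\in S}(1+p_i\Lambda_i)\le e^T.\tag{5.2}
$$
Draw the $n$ orderings independently from Lemma 5.2, and independently of the data. In the next two paragraphs, $\mathbb E$ averages over both the orderings and the data drawn from $P$.

**Case (a).** Put $\lambda=\varepsilon/B$. The inequality $e^u\le1+u+\frac12u^2e^{u_+}$ and $B$-regularity give, for each $\iota=\iota_{i|A}$,
$$
\mathbb E_Pe^{\lambda\iota}\le1+\lambda(1+\varepsilon/2)\,\mathbb E_P\,\iota.
$$
By (1.3), Lemma 5.2 and independence across samples,
$$
\mathbb E\Lambda_i^\lambda\le\exp\big(\lambda(1+\varepsilon/2)n\kappa\big).
$$
Since $\lambda\le1$ and $p_i\le N$, we have $T^\lambda\le N^\lambda\sum_i\Lambda_i^\lambda$. Using $(1+\varepsilon/2)(1-\varepsilon)\le1-\varepsilon/2$, we get
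$$
\mathbb ET^\lambda\le s\exp\Big(-\frac{\varepsilon^2}{2B}\log\frac1N\Big)\to0.
$$

**Case (b).** Put $\lambda=1$. For every law $R$ on $\mathcal X$, Pinsker's inequality gives
$$
\chi^2(R\|Q)\le q\sum_x(R(x)-Q(x))^2\le2q\,\mathrm{TV}(R,Q)^2\le q\,\mathrm{KL}(R\|Q).
$$
Applying this to conditional laws gives $\mathbb E_P\,r_{i|A}\le1+q\,\mathbb E_P\,\iota_{i|A}$. Hence $\mathbb E\Lambda_i\le e^{qn\kappa}$, and $\mathbb ET\le Ne^{qn\kappa}\to0$.

In either case, fix for each $P$ a realization of the orderings for which $\mathbb E_PT^\lambda$ is at most its average. For fixed $t\in(0,1)$, Markov's inequality gives
$$
P^{\otimes n}(T>t)\le t^{-1}\mathbb E_PT^\lambda\to0,
$$
uniformly in $P$. By (5.2), Theorem 2.1 applies with $\delta=e^t-1$ and $\eta\to0$. Letting $t\downarrow0$ completes the proof. ∎

## 6 Proofs of Theorems 3.2 and 3.3

**Lemma 6.1.** *Consider the test (3.1) with arbitrary statistics $F$ satisfying $\mathbb E_0e^F\le1$, at most $e^{Mv}$ of them of each size $v$. Suppose that each $P\in\mathcal P$ has a statistic $F$, of some size $v$, with*
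$$
n\,\mathbb E_PF\ge(1+\varepsilon/2)Mv,\qquad\mathbb E_PF^2\le Kv\,\mathbb E_PF.
$$
*Then the risk is at most $4/(\varepsilon M)+36K/(\varepsilon^2M)$.*

*Proof.* Markov's inequality and a union bound show that the type I error is at most
$$
\sum_{v\ge1}e^{-\varepsilon Mv/4}\le\frac4{\varepsilon M}.
$$
Under $P$, the mean $n\mathbb E_PF$ exceeds the cutoff by at least $(\varepsilon/6)\,n\mathbb E_PF$. By Chebyshev's inequality, the type II error is at most
$$
\frac{36\,n\,\mathbb E_PF^2}{\varepsilon^2(n\,\mathbb E_PF)^2}\le\frac{36Kv}{\varepsilon^2\,n\,\mathbb E_PF}\le\frac{36K}{\varepsilon^2M}.\qquad\blacksquare
$$

### 6.1 Proof of Theorem 3.2

Each $(1-\tau)\rho_i+\tau$ is a conditional density, so $\mathbb E_0e^{F_{V,\rho}}=1$. Define
$$
\phi(u)=\log\big((1-\tau)e^u+\tau\big),\qquad g(u)=\phi(u)-(1-\tau)u.
$$
Then $g(0)=g'(0)=0$ and $g''=\phi'(1-\phi')>0$. Moreover $g''(0)\ge\tau/2$, and $|(\log g'')'|=|1-2\phi'|\le1$. So $g''\ge\tau/(2e)$ on $[-1,1]$, and convexity gives
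$$
g(u)\ge\frac{\tau}{4e}\min(u^2,|u|)\qquad\text{for all }u.
$$
For $u\le\log q$ we have $|\phi(u)|\le\min(|u|,K_0)$, where $K_0=\max\{1,\log q,\log(1/\tau)\}$. Consequently
$$
\phi(u)^2\le Kg(u)\quad\text{for }u\le\log q,\qquad K=4eK_0/\tau.\tag{6.1}
$$

Let $(V,\rho)$ be a witness for $P$, and write $v=|V|$ and $F=F_{V,\rho}$. The variables $u_i=\log\rho_i$ are finite $P$-almost surely and at most $\log q$. We have
$$
\mathbb E_PF=(1-\tau)\,\mathbb E_P\log\rho+\sum_{i\in V}\mathbb E_P\,g(u_i),
$$
and both terms on the right are nonnegative.

The first term gives
$$
n\,\mathbb E_PF\ge(1-\varepsilon/4)(1+\varepsilon)Mv\ge(1+\varepsilon/2)Mv.
$$
The second term, together with Cauchy–Schwarz and (6.1), gives
$$
\mathbb E_PF^2\le v\sum_{i\in V}\mathbb E_P\,\phi(u_i)^2\le Kv\,\mathbb E_PF.
$$
Lemma 6.1 finishes the proof. ∎

### 6.2 Proof of Theorem 3.3

**Lower bounds.** Use the uniform prior on placements of $\nu$. For a class $\mathcal C$, take placements of a minimizer $\nu_*$ of $\kappa$, which exists by compactness. Then $N=s^2/d$.

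In (a) and (b) we have $\log(1/N)=(1-o(1))\log d$, so Theorem 2.4(a) applies, with Lemma 2.3(a) supplying regularity in (b). In (c) we have $Ne^{qn\kappa}\le d^{-c}$, so Theorem 2.4(b) applies.

**Upper bound in (a).** Let $V$ attain the maximum in (1.1), and put $v=|V|$. Scan the statistic $F=\log L_V$ over its at most $d^v$ placements, with $M=\log d$.

At the true placement, $\mathbb E_PF=\kappa v$. The chain rule writes $F$ as a sum of $v$ terms $\iota_{i|A}$. By Cauchy–Schwarz and regularity, $\mathbb E_PF^2\le Bv\,\mathbb E_PF$. Lemma 6.1 bounds the risk by $C_\varepsilon B/\log d\to0$.

**Upper bounds in (b) and (c).** Let $L_V^*$ be the marginal densities of $\nu_*$. We claim that every $\nu\in\mathcal C$ has a nonempty $V\subseteq[s]$ with
$$
\mathbb E_\nu\log L_V^*\ge\kappa|V|.\tag{6.2}
$$
Put $\nu_t=(1-t)\nu_*+t\nu\in\mathcal C$. Since $\kappa(\nu_t)\ge\kappa$ and there are finitely many subsets, some $V$ satisfies
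$$
D_{\nu_t}(V)\ge\kappa|V|\ge D_{\nu_*}(V)
$$
along a sequence $t\downarrow0$. By continuity, $D_{\nu_*}(V)=\kappa|V|$. The right derivative of $t\mapsto D_{\nu_t}(V)$ at zero is $\mathbb E_\nu\log L_V^*-D_{\nu_*}(V)$, with the value $-\infty$ allowed. The last display shows that this derivative is nonnegative, which proves (6.2).

Hence the placements of all pairs $(V,L_V^*)$ form a witnessing set of $\overline{\mathcal P}(\mathcal C)$ at level $\kappa$. At most $\binom svd^v\le(sd)^v$ of them have size $v$. Apply Theorem 3.2 with $M=\log(sd)$. This is $(1+o(1))\log d$ in (b), and at most $\frac32\log d$ in (c). A single pattern in (c) is the case $\mathcal C=\{\nu\}$. ∎

## 7 Proofs of the Results in Section 4

A function $F$ on $\{\pm1\}^d$ is *supermodular* if $F(x\vee y)+F(x\wedge y)\ge F(x)+F(y)$ for all $x,y$. We use two classical facts.

- In a ferromagnet, the law given $x_u=1$ stochastically dominates the law given $x_u=-1$ (Fortuin, Kasteleyn and Ginibre, 1971).
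- If a positive probability mass function has a supermodular logarithm, so does each of its marginals (Karlin and Rinott, 1980).

**Lemma 7.1.** *If $F$ is supermodular, then $\mathbb E_\Theta F$ is nondecreasing in each coupling on the set of zero-field ferromagnets.*

*Proof.* Let $x,x'$ be independent with law $P_\Theta$, and let $A=\{i:x_i=x_i'\}$. Then
$$
\frac{\partial}{\partial\theta_{uv}}\mathbb E_\Theta F=\mathbb E\big[(x_ux_v-x_u'x_v')F(x)\big]=2\,\mathbb E\big[x_ux_vF(x)\,\mathbf 1\{|A\cap\{u,v\}|=1\}\big].
$$
The sum $x_ix_j+x_i'x_j'$ equals $2x_ix_j$ if $i,j$ lie on the same side of $A$, and $0$ otherwise. So, given $A$, the vectors $a=x_A$ and $b=x_{A^c}$ are independent zero-field ferromagnets with couplings $2\theta_{ij}$.

Suppose $u\in A$ and $v\notin A$; the other case is symmetric. Couple the laws of $a$ given $a_u=\pm1$ so that $a^+\ge a^-$. Independently, couple the laws of $b$ given $b_v=\pm1$ so that $b^+\ge b^-$. The spins $a_u$ and $b_v$ are uniform, and therefore
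$$
\mathbb E[x_ux_vF(x)\mid A]=\tfrac14\,\mathbb E\big[F(a^+,b^+)-F(a^+,b^-)-F(a^-,b^+)+F(a^-,b^-)\big].
$$
This is nonnegative by supermodularity. ∎

**Proof of Theorem 4.1.** Let $\nu$ be the Ising model on $G_*$ with couplings $\theta$. Since $\mathcal P(\nu)\subseteq\mathcal S(G_*,\theta)$, the lower bounds follow from Theorem 3.3(a) and from Theorem 2.4(b) with $q=2$.

For the upper bound, let $V$ attain $\kappa(\nu)$. The function $\log L_V$ is supermodular by the second fact above. Any member of $\mathcal S(G_*,\theta)$ arises from a placement of $\nu$ by increasing couplings. At that placement, Lemma 7.1 gives
$$
\mathbb E_\Theta\log L_V\ge D(V)=\kappa|V|.
$$
So the placements of $(V,L_V)$ form a witnessing set at level $\kappa$. Theorem 3.2 applies with $M=\log d$. ∎

**Proof of Proposition 4.2.** Let $\mathrm A$ be the adjacency matrix of $G_*$, and let $t=\theta\Delta$. Put $C_{ij}=\mathbb E\,x_ix_j$ for $i\ne j$, and $C_{ii}=0$. We use three known inequalities.

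- On every edge, $C_{ij}\ge\tanh\theta$ (Griffiths, 1967).
- For all $i,j$, $C_{ij}\le\sum_{k\ge1}\theta^k(\mathrm A^k)_{ij}$ (Fisher, 1967).
- For distinct $i,j$ and any values of the spins in a set $U$ avoiding them,
$$
0\le\mathbb E[x_i\mid x_U,x_j=1]-\mathbb E[x_i\mid x_U,x_j=-1]\le2C_{ij}.
$$
The upper bound is a special case of the main theorem of Ding, Song and Sun (2023).

*Upper bound.* Let $h=\mathbb E[x_i\mid x_U]$ with $i\notin U$. Reveal the spins of $U$ one at a time. By the third inequality, the martingale increment at $j$ has conditional variance at most $C_{ij}^2$. Hence $\mathbb Eh^2\le\sum_{j\in U}C_{ij}^2$. Also $|h|\le\tanh(\theta\Delta)\le t$.

A sign with mean $h$ has relative entropy at most $(h^2+h^4)/2$ with respect to a uniform sign. The chain rule therefore gives
$$
D(V)\le\frac{1+t^2}{4}\,\|C_V\|_F^2,
$$
where $C_V$ is the principal submatrix on $V$.

Every subgraph has a vertex of degree at most $2m$. So $\mathrm A=\mathrm B+\mathrm B^{\mathsf T}$ for a nonnegative matrix $\mathrm B$ with row sums at most $2m$ and column sums at most $\Delta$. It follows that $\|\mathrm A\|_{\rm op}^2\le\min(8m\Delta,\Delta^2)$. For $k\ge2$,
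$$
\|(\mathrm A^k)_V\|_F^2\le|V|\,\Delta\,\|\mathrm A\|_{\rm op}^{2k-2}\le8m|V|\Delta^{2k-2},
$$
while $\|\mathrm A_V\|_F^2\le2m|V|$. Fisher's bound now yields $\|C_V\|_F\le\theta\sqrt{2m|V|}\,(1+O(t))$. Thus $D(V)\le\frac12\theta^2m|V|(1+O(t))$.

*Lower bound.* Choose $V$ with $e(V)=m|V|$, and let $H$ be the sum of $x_ix_j$ over the edges inside $V$. The variational formula for relative entropy gives
$$
D(V)\ge\theta\,\mathbb EH-\log\mathbb E_0e^{\theta H}.
$$
Griffiths' inequality gives $\mathbb EH\ge e(V)\tanh\theta$. The derivative of $\log\mathbb E_0e^{uH}$ in $u$ is the sum of the edge correlations of the Ising model on the induced subgraph at coupling $u$. Since $(\mathrm A^k)_{ij}\le\Delta^{k-1}$, Fisher's bound shows that each of these is at most $u/(1-u\Delta)$. Hence
$$
D(V)\ge e(V)\Big(\theta\tanh\theta-\frac{\theta^2}{2(1-t)}\Big)=\tfrac12\theta^2m|V|\,(1-O(t)).\qquad\blacksquare
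$$

## 8 Discussion

For sparse patterns on a finite alphabet, the difficulty of detection depends only on the entropies of the marginals, and a scan over one most informative marginal is optimal. Arboricity is, up to constants, the high-temperature approximation of this entropic quantity.

Three questions are not settled here. First, for $s=d^\alpha$ with $0<\alpha<1/2$ we determine the order of the threshold but not its constant. Second, we do not treat the dense regime $s\gtrsim\sqrt d$, which CNL also raise. By Remark 3.4, both cases require information about $\nu$ beyond $\kappa(\nu)$. Third, our results are information-theoretic. The scan examines up to $d^{|V|}$ placements, and the computational lower bounds of CNL indicate that the threshold cannot in general be reached in polynomial time.

## Appendix A. Proof of Lemma 2.3

**(a)** For all $r\ge0$,
$$
r\log^2r\le\big(2+(\log r)_+\big)(r\log r-r+1).\tag{A.1}
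$$
To see this, put $r=e^u$. For $u\le0$, the right side minus the left side vanishes at $0$ and has derivative $-u^2e^u\le0$. For $u\ge0$, it equals $(u-2)e^u+u+2$, which vanishes at $0$ and has derivative $(u-1)e^u+1\ge0$.

Apply (A.1) to $r_{i|A}\le q$. Integrate coordinate $i$ against $Q$, and the coordinates in $A$ against $P$. This gives $\mathbb E_P\,\iota^2\le(2+\log q)\,\mathbb E_P\,\iota$. With $B=4+2\log q$ we also have $e^{\iota_+/B}\le e^{1/2}<2$, and the claim follows.

**(b)** Let $\xi$ be coordinate $i$, let $a=\Sigma_{ii}$, and let $v$ be the conditional variance of $\xi$ given the coordinates in $A$. Then $1/K\le v\le a\le K$. Let $\zeta\sim N(0,1)$ be the standardized regression residual. We have $\iota=\frac12(\xi^2-\zeta^2-\log v)$ and $\mathrm{Cov}(\xi,\zeta)=\sqrt v$. Therefore
$$
\mathbb E\,\iota=\tfrac12\big[(a-v)+(v-1-\log v)\big],\qquad\mathrm{Var}\,\iota=\tfrac12(a-1)^2+(a-v).
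$$
On the stated range of $a$ and $v$, these formulas give $\mathbb E\,\iota^2\le C_K\,\mathbb E\,\iota$.

Since $\iota$ is a Gaussian polynomial of degree two, hypercontractivity gives $\mathbb E\,\iota^4\le81(\mathbb E\,\iota^2)^2$. Also $|\iota|\le\frac12(\xi^2+\zeta^2+\log K)$, so $\mathbb Ee^{2|\iota|/B}\le2$ once $B$ is large in terms of $K$. By Cauchy–Schwarz,
$$
\mathbb E\big[\iota^2e^{\iota_+/B}\big]\le9\sqrt2\,C_K\,\mathbb E\,\iota .
$$
Taking $B\ge9\sqrt2\,C_K$ completes the proof. ∎
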